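\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\SS{{\mathbb S}}
\def\LL{{\mathbb L}}
\def\rr{{\mathcal R}}
\def\T{{\mathcal T}}
\def\fk{{\mathcal F}^{(K)}}
\def\fl{{\mathcal F}^{(L)}}
\def\la{\langle}
\def\ra{\rangle}

\title{Lens Rigidity for Unions of Strictly Convex Bodies in $\R^2$\\
by Unique Continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noakes and Stoyanov showed that a finite disjoint union of strictly convex
bodies with $C^3$ boundaries in $\R^d$, $d\geq 3$, is determined by its
travelling times, and also by its scattering length spectrum. Their argument for
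$d=2$ uses a coincidence of trajectories which is not known in advance. We prove
the planar theorem by a connectedness argument. The only substantial results
quoted are classical theorems of Sinai on dispersing billiards and of Morrey on
elliptic systems.
\end{abstract}

\section{Introduction}

By an {\it obstacle} we mean a finite disjoint union $K$ of compact domains in
$\R^2$ whose boundaries are $C^3$ and strictly convex, that is, of positive
curvature. Let $\fk_t$ be the billiard flow on unit vectors $z=(x,v)$ in the
exterior of $K$. At a tangency the trajectory goes straight on. We write
$-z=(x,-v)$.

Fix a disc $M$ with boundary $S_0$ whose interior contains the obstacles to be
compared. For $x,y\in S_0$ let $\T_K(x,y)$ be the set of lengths of the
trajectories that enter $M$ at $x$ and leave it at $y$. As in \cite{NS1},
\cite{NS2}, obstacles $K$ and $L$ have {\it almost the same travelling times} if
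$\T_K(x,y)=\T_L(x,y)$ for almost all $(x,y)$.

If such a trajectory has length $t$, incoming direction $\omega$ and outgoing
direction $\theta$, its {\it sojourn time} is $t+\la x,\omega\ra-\la y,\theta\ra$.
The {\it scattering length spectrum} (SLS) assigns to each pair $(\omega,\theta)$
the set of all these sojourn times. Two obstacles have {\it almost the same SLS}
if their sets agree for almost all $(\omega,\theta)$.

Uniqueness for real analytic convex bodies goes back to Stoyanov \cite{St1}. For
$C^3$ bodies in dimension at least three it is due to Noakes and Stoyanov
\cite{NS1}, who deform a free ray into an arbitrary one through non-trapped rays.
In the plane the trapped rays block such deformations, and the same authors gave
a separate argument in \cite{NS3}. One step there is not justified. For an
incoming vector $\sigma$ and a point $z=\fk_t(\sigma)$ next to a tangency,
Sect.~3 of \cite{NS3} takes the $L$-trajectory of $\sigma$ to pass through $z$,
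although the two trajectories are only known to agree outside $M$. Agreement up
to the first tangency is an explicit hypothesis in later work of Gurfinkel,
Noakes and Stoyanov (see \cite{GNS1}, \cite{GNS2}), and the introduction of
\cite{GNS2} describes the general planar case as open. A related theorem, for
closed tables and marked data, was obtained by Finamore and Leguil \cite{FL}.

We prove the planar result with no such hypothesis.

\begin{theorem}\label{thm:main}
Two obstacles in $\R^2$ with almost the same travelling times, or with almost the
same SLS, are equal.
\end{theorem}

Say that $z$ has a {\it regular future} for $K$ if its forward trajectory is
unbounded and nowhere tangent to $\partial K$, and a {\it regular past} if $-z$
has a regular future. These are open conditions. Call $(x,v)$ {\it incoming} if
the half-line $\{x-tv:t\geq0\}$ misses $M$.

\begin{definition}
$K$ and $L$ have {\it the same lens data} if, for every incoming $\sigma$ with a
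regular future for both, $\fk_t(\sigma)=\fl_t(\sigma)$ for all large $t$.
\end{definition}

Either hypothesis of Theorem \ref{thm:main} implies this
(Proposition \ref{prop:data}). So does the conjugacy of flows assumed in
Theorem 1.3 of \cite{NS3}, because that conjugacy is the identity outside $M$.
Both theorems therefore reduce to the next one.

\begin{theorem}\label{thm:lens}
Two obstacles in $\R^2$ with the same lens data are equal.
\end{theorem}

The idea is to start both billiards from the same vector, possibly deep inside
$M$, and to ask only whether they eventually agree. The set of vectors for which
they do is symmetric under time reversal. Unique continuation forces its boundary
to contain converging families of rays and no diverging ones. Time reversal
exchanges the two kinds, so the boundary is empty.

This avoids constructing a conjugacy, matching the tangencies of $K$ with those
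of $L$, counting reflections, and studying double tangencies or the dimension of
the trapped set. With its supporting propositions the argument takes more space
than Sect.~3 of \cite{NS3}, but it uses none of the earlier papers on the
problem, and we know of no other complete proof.

Several ideas are borrowed. Spreading agreement from the free rays is the scheme
of \cite{St2} and \cite{NS1}. Opposing converging to diverging fronts, and
placing $K$ inside a closed dispersing table, both occur in \cite{NS3}. The
$1$-forms in Sect.~4 define the Birkhoff distribution (see \cite{BZ}), which
Glutsyuk \cite{Gl} used to pass from smooth to analytic billiards with four
reflections. Step~2 of Lemma \ref{lem:rigid} is a form of the classical conflict
between the conditions of Abbe and Herschel in optics (\cite{BW}, Ch.~4).

\begin{remark}
In \cite{NS3} and \cite{St3} the travelling time is written as a function $t_K$
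of the incoming vector alone. In that notation the passage to conjugate flows is
stated as Theorem 2.2 of \cite{St3} and is quoted in \cite{NS3}. Together with
Theorem \ref{thm:lens} it gives Theorem \ref{thm:main} in the wording of
\cite{NS3}. However, both papers refer for the proof to \cite{NS2}, which uses
$\T_K(x,y)$ as we do, and we do not reprove the passage from $t_K$ on a single
circle. If $t_K=t_L$ almost everywhere for every large disc, nothing has to be
quoted: two uniform rectilinear motions that leave every large disc at the same
moment coincide, so the lens data agree.
\end{remark}

Sect.~2 states three propositions, and Sect.~3 deduces Theorem \ref{thm:lens}.
The unique continuation property is proved in Sect.~4. The other two
propositions are of a standard kind and are proved in the Appendix.

\section{Preliminaries}

Let $\LL$ be the space of oriented lines. The line through $x$ with direction
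$v=(\cos\psi,\sin\psi)$ has coordinates $\psi$ and $p=\la x,v^\perp\ra$.
Isometries of $\R^2$ act on $\LL$ and preserve the area form $d\psi\wedge dp$.
Transversal reflection in a $C^3$ arc is a local $C^2$ diffeomorphism of $\LL$
preserving the same form, and it is analytic if the arc is.

A non-zero infinitesimal variation of a trajectory has a normal displacement
$J(t)$, which is affine between reflections. With the usual sign convention $J$
is continuous, and $J'$ jumps by $2\kappa J/\cos\varphi$ at a reflection with
curvature $\kappa>0$ and angle of incidence $\varphi$. Hence $JJ'$ is
non-decreasing, and
\begin{equation}\label{eq:J}
J(t_0)=0\quad\Longrightarrow\quad JJ'<0\ \mbox{ for } t<t_0,\qquad
JJ'>0\ \mbox{ for } t>t_0 .
\end{equation}
For a family of trajectories from $(x,v)$ to $(y,w)$, the first variation
formula reads
\begin{equation}\label{eq:var}
d(\mbox{length})=\la w,dy\ra-\la v,dx\ra .
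\end{equation}

\begin{proposition}[cf.\ \cite{St2}, \cite{NS2}]\label{prop:data}
Obstacles with almost the same travelling times, or almost the same SLS, have the
same lens data.
\end{proposition}

A {\it continuum} is a compact connected set with more than one point. We use two
facts from topology. Every point of a continuum lies in arbitrarily small
subcontinua, and a closed subset that separates an open disc contains a continuum
(cf.\ \cite{HW}, Chs.~II and IV).

A {\it cross-section} $V$ consists of the unit vectors based on a short open
segment away from the obstacle, with directions in a small open arc transversal
to the segment. We regard $V$ as an open disc in $\LL$. A $C^2$ arc in $V$ is
{\it diverging} if $J(0)J'(0)>0$ along it, and {\it converging} if
$J(0)J'(0)<0$. The map $z\mapsto-z$ exchanges the two kinds.

The points of $V$ with a tangency in the future lie on countably many compact
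converging arcs. To see this, carry the tangent lines of $\partial K$ back
through the reflections that precede the first tangency, and apply
\eqref{eq:J}. Likewise, the points with a tangency in the past lie on countably
many compact diverging arcs.

\begin{proposition}\label{prop:sinai}
Let $V$ be a cross-section for an obstacle $K$.

{\rm (a)} Every diverging arc in $V$ contains a point with a regular future.

{\rm (b)} If a continuum in $V$ contains a point whose whole trajectory is free
of tangencies, then it contains a point with a regular future or a regular past.
\end{proposition}

A {\it mirror sequence} on an open set $U\subset\LL$ is a list of strictly convex
$C^3$ arcs $\Gamma_1,\ldots,\Gamma_n$ ($n\geq0$) such that the ray along each
$\ell\in U$ is reflected transversally from their convex sides, in this order.
The reflection points $x_r(\ell)\in\Gamma_r$ are to be $C^2$ in $\ell$, with
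consecutive ones distinct. Other intersections with the arcs are ignored. Let
$R(\ell)$ be the outgoing line and $s_r$ the arc length coordinate of $x_r$. By
\eqref{eq:J}, the non-zero forms $ds_r$ are pairwise linearly independent.

\begin{proposition}\label{prop:uc}
Let $R,\bar R$ be the outgoing lines of two mirror sequences on $U$, and let $Y$
be the interior of $\{R=\bar R\}$. Then every continuum in $U\cap\partial Y$ has
a subcontinuum on which some reflection point of one of the sequences is
constant.
\end{proposition}

\section{Proof of Theorem \ref{thm:lens}}

Let $K$ and $L$ have the same lens data, and let $\Omega$ be the unbounded
component of $\R^2\setminus(K\cup L)$. Let $\rr\subset\Omega\times\SS^1$ be the
set of vectors whose future and past are regular for both obstacles. It is open,
and it is dense by Proposition \ref{prop:sinai}(a). Put
$$Z_0=\{z\in\rr:\ \fk_t(z)=\fl_t(z)\mbox{ for all large }t\},$$
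and let $Z$ be the interior of the closure of $Z_0$ in $\Omega\times\SS^1$. Since
$Z_0$ is closed in $\rr$, we have $Z\cap\rr\subset Z_0$. All vectors whose lines
miss $M$ belong to $Z$.

The hypothesis is used only to show that
\begin{equation}\label{eq:flip}
Z=-Z .
\end{equation}
Let $z\in Z_0$ and let $T$ be large. Then $\sigma=-\fk_T(z)=-\fl_T(z)$ is
incoming, has a regular future for both obstacles, and is carried to $-z$ in time
$T$ by both flows. Thus $-z\in Z_0$, which gives \eqref{eq:flip}.

We claim that $Z=\Omega\times\SS^1$. If not, take a cross-section $V$ over
$\Omega$ through a point of $\partial Z$, and set $E=V\cap\partial Z$. The sets
$\rr$, $Z_0$ and $Z$ are invariant under straight motion within $\Omega$. So,
relative to $V$, the set $Z\cap V$ is the interior of its closure and has
boundary $E\neq\emptyset$. Therefore $E$ separates $V$ and contains a continuum.
We reach a contradiction in three steps.

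\medskip\noindent
{\bf Step 1.} {\it If a continuum $C\subset E$ has a point $c$ with a regular
future for both obstacles, then $C$ contains a converging arc.}

On a small disc $U\subset V$ about $c$, the two futures are given by mirror
sequences. Let $Y$ be as in Proposition \ref{prop:uc}. By continuity
$Z\cap U\subset Y$, so $E\cap U\subset\overline Y$.

Suppose that a disc $U'\subset Y$ meets $E$. The two trajectories of each point
of $U'$ end on the same line, and by \eqref{eq:var} the time lag between them is
constant on $U'$. The lag is zero because $U'$ meets $Z_0$. Hence
$U'\cap\rr\subset Z_0$ and $U'\subset Z$, which is impossible since $U'$ meets
$\partial Z$.

Thus $E\cap U\subset\partial Y$. By Proposition \ref{prop:uc}, a subcontinuum of
$C$ lies in a level curve of a reflection point. It is then an arc, and it is
converging by \eqref{eq:J}.

\medskip\noindent
{\bf Step 2.} {\it $E$ contains no diverging arc and no converging arc.}

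Given a diverging arc in $E$, apply Proposition \ref{prop:sinai}(a) to $K$, and
then on a subarc to $L$. This gives a point with a regular future for both. By
Step 1 the diverging arc contains a converging one, which is absurd. By
\eqref{eq:flip} the same applies to $-E\subset-V$, so converging arcs are
excluded too.

\medskip\noindent
{\bf Step 3.} {\it $E$ contains no continuum.}

Let $C\subset E$ be one. By Step 2, each compact converging or diverging arc
meets $C$ in a nowhere dense subset of $C$. By Baire's theorem, the points whose
trajectories have no tangency, for $K$ or for $L$, are dense in $C$. By
Proposition \ref{prop:sinai}(b), after reversing time if necessary, a non-empty
open part of $C$ has a regular future for $K$. Choose in it a point $c$ without
tangencies.

Let $z_i\in Z_0$ tend to $c$. For a fixed large $T$ and all large $i$, the
$K$-trajectory of $z_i$ stays outside $M$ from time $T$ on, so
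$\fl_T(z_i)=\fk_T(z_i)$. As $c$ has no tangencies, we may pass to the limit and
get $\fl_T(c)=\fk_T(c)$. So $c$ has a regular future for $L$ as well. Now Step 1
contradicts Step 2.

\medskip
This proves the claim, and so $Z_0=\rr$. Suppose that there is a point
$x\in\partial\Omega\setminus L$. Then $x\in\partial K$, and a small disc $B$
about $x$ satisfies $B\cap L=\emptyset$ and $B\setminus K\subset\Omega$. Since
$\rr$ is open and dense, there are $z$ and $z'=\fk_\epsilon(z)$ in $\rr$, just
before and just after a transversal reflection close to $x$. For large $t$,
$$\fl_{t+\epsilon}(z)=\fk_{t+\epsilon}(z)=\fk_t(z')=\fl_t(z').$$
Hence $\fl_\epsilon(z)=z'$. This is impossible, as $L$-trajectories do not turn
inside $B$.

By symmetry, $\partial\Omega\subset K\cap L$. Thus $\Omega$ is open and closed in
each of the connected sets $\R^2\setminus K$ and $\R^2\setminus L$. It equals
both, and $K=L$. \qed

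\section{On sequences of mirrors}

This section proves Proposition \ref{prop:uc}. For analytic mirrors the
proposition is the identity theorem. We show that non-analytic mirrors occur in
congruent pairs, which cancel.

We use Morrey's theorem that a $C^2$ solution of a real analytic nonlinear
elliptic system of second order is real analytic (\cite{Mo}, Sects.~6.7 and 6.8),
in the following form.

\begin{lemma}\label{lem:morrey}
Let $\Sigma$ be a $C^2$ submanifold of an analytic manifold $X$, and let
$o\in\Sigma$. Let finitely many analytic differential forms $\eta$, defined near
$o$ in $X$, restrict to zero on $\Sigma$. Suppose that for each non-zero
$\xi\in T_o^*\Sigma$, every $\delta\in T_oX$ satisfying
\begin{equation}\label{eq:symbol}
\xi\wedge(\iota_\delta\eta)|_{T_o\Sigma}=0\qquad\mbox{for all }\eta
\end{equation}
is tangent to $\Sigma$. Then $\Sigma$ is analytic near $o$.
\end{lemma}

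\begin{proof}
Write $\Sigma$ as a graph $y=u(x)$. The vanishing of the forms is an analytic
system $G(x,u,Du)=0$. Put $A_i=\partial G/\partial(\partial_iu)$ and
$A(\xi)=\sum\xi_iA_i$. For vertical $\delta$, the vector $A(\xi)\delta$ consists
of the left-hand sides of \eqref{eq:symbol}. So $A(\xi)$ is injective for
$\xi\neq0$, at $o$ and hence nearby. The second order system
$\sum_iA_i^T\,\partial_i[G(x,u,Du)]=0$ is analytic, and its symbol
$A(\xi)^TA(\xi)$ is positive definite. Morrey's theorem applies.
\end{proof}

For the induction we let the second mirror sequence act on $Q(\ell)$ instead of
$\ell$, where $Q:U\to\LL$ is an analytic area-preserving local diffeomorphism.
Its mirrors are $\bar\Gamma_1,\ldots,\bar\Gamma_m$, and we regard its data
$\bar x_r$, $\bar s_r$ and $\bar R$ as functions of $\ell\in U$. Each $\ell$ thus
has two {\it paths}, one through each sequence.

\begin{lemma}\label{lem:rigid}
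Let $n+m>0$ and $R=\bar R$ on $U\neq\emptyset$. Suppose that $\Gamma_1$ (if
$n>0$) and $\bar\Gamma_1$ (if $m>0$) have no analytic subarc. Then $n,m>0$, and
there is an isometry $g$ of $\R^2$ such that $Q=g$ and $\bar x_1=g(x_1)$ on some
non-empty open subset of $U$.
\end{lemma}

\begin{proof}
We shrink $U$ whenever convenient.

\medskip\noindent
{\bf Step 1.} {\it The first pair of arcs in focus.}
Place a segment $\Gamma_{n+1}=\bar\Gamma_{m+1}$ across the common outgoing lines,
far ahead, so that $s_{n+1}=\bar s_{m+1}$. We may assume that each form
$ds_j\wedge d\bar s_k$ vanishes identically or nowhere. Among those which vanish,
take the one with least $j$. Then $j=n+1$ exactly when $k=m+1$, and
\begin{equation}\label{eq:indep}
\mbox{the forms } ds_r\ (r<j)\mbox{ and } d\bar s_r\ (r<k)
\mbox{ are pairwise independent.}
\end{equation}
Also $\bar x_k=f(x_j)$ for a $C^2$ map $f$. Put $\Gamma=\Gamma_j$ and $s=s_j$.
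Let $P$ send the line arriving at $\Gamma_j$ to the corresponding line arriving
at $\bar\Gamma_k$. It is $C^2$, preserves area, and sends lines through
$a\in\Gamma$ to lines through $f(a)$. We take its domain to be a small rectangle
in the coordinates $(s,\psi)$.

Let $N$ be the $5$-manifold of triples $(\ell^1,\ell^2,\ell^3)$ of distinct lines
in this domain with a common point $a$. Let $\Sigma\subset N$ be the hypersurface
$\{a\in\Gamma\}$. It has coordinates $(s,\psi^1,\psi^2,\psi^3)$.

\medskip\noindent
{\bf Step 2.} {\it Either $P$ and $f$ are given by one isometry $g$, or some
analytic function $F$ of the six lines $\ell^i,P\ell^i$ vanishes on $\Sigma$ and
has $d(F|_N)\neq0$ at a point $o\in\Sigma$.}

Three pairwise non-parallel lines are concurrent exactly when the determinant
$D$ with rows $(v_i^\perp,p_i)$ is zero. So $F=D(P\ell^1,P\ell^2,P\ell^3)$
vanishes on $\Sigma$. We are done unless $d(F|_N)$ vanishes at every point of
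$\Sigma$, which we now assume.

Fix $a\in\Gamma$. Let $v$ be the direction of a line through $a$, and let $w$ and
$(\bar\psi,\bar p)$ be the direction and coordinates of its image. Measure $p$
from $a$ and $\bar p$ from $f(a)$. Translate the lines through $a$ with velocity
$e$, so that $\delta p=\la e,v^\perp\ra$. Any three image lines remain concurrent
to first order. Hence $\delta\bar p=\la Ae,w^\perp\ra$, where the linear map $A$
depends only on $a$. Since $P$ preserves area and takes $\{p=0\}$ to
$\{\bar p=0\}$, we have $\delta\bar p\,d\bar\psi=\delta p\,d\psi$ along
$\{p=0\}$. That is,
$$\la Ae,dw\ra=\la e,dv\ra\qquad\mbox{for all }e\in\R^2 .$$
So $v=A^Tw+\mbox{const}$. An affine map taking an arc of the unit circle onto
such an arc preserves the circle, and is therefore orthogonal. Thus $w=Av$ with
$A$ orthogonal, and $\bar\psi=\pm\psi+\rho(s)$ on the domain of $P$.

If $\rho'\neq0$ somewhere, take instead
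$$F=(\bar\psi^1-\bar\psi^2)\mp(\psi^1-\psi^2)=\rho(s(\ell^1))-\rho(s(\ell^2)).$$
This works because $\ell^1$ and $\ell^2$ vary independently in $N$. Otherwise $A$
is constant. For $e$ tangent to $\Gamma$ we have $Ae=df(e)$, so
$f(a)=Aa+\mbox{const}$. This isometry also gives $P$, and Step 2 is proved.

In the isometric case, replace $\Gamma$ by a short piece of one of its tangent
lines, take $f=g$ there, and redefine $s$ and $\Sigma$ accordingly. The equation
of that line, evaluated at $a$, serves as $F$. So $F$ and $o$ are available in
both cases.

\medskip\noindent
{\bf Step 3.} {\it Analyticity.}
A point of $\Sigma$ determines three pairs of paths, which we stop at $a$ and
$\bar a=f(a)$. Call their reflection points $x_r$ ($r<j$) and $\bar x_r$ ($r<k$)
{\it vertices}. Record all lines of the six paths, and at each vertex record its
position $x$ and the angle $\alpha$ of the unit normal $\nu$ of the mirror. This
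embeds $\Sigma$ as a $C^2$ submanifold of a product $X$ of copies of $\LL$ and of
$\R^2\times\SS^1$. The following analytic forms restrict to zero on $\Sigma$.

\begin{enumerate}
\item[(i)] The differentials of these relations: the first lines of each pair
correspond under $Q$; each vertex $x$ lies on its incoming line, and the outgoing
line is the reflection of that line at $x$ with normal $\nu$; $D=0$ for the three
last lines of each sequence; $F=0$.
\item[(ii)] At each vertex, $\la\nu,dx\ra$ and $\la\nu^\perp,dx\ra\wedge d\alpha$.
\item[(iii)] $da_1\wedge da_2$, where $a=(a_1,a_2)$ is computed from two of the
last lines.
\end{enumerate}

Let $\xi\neq0$ and $\delta$ satisfy \eqref{eq:symbol}. For a $1$-form this says
$\eta(\delta)=0$. So $\delta$ preserves the relations in (i) to first order and
moves each vertex tangentially to its mirror, say by $\delta s_r$. The $2$-form
in (ii) gives
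$$\Big(\delta\alpha-\frac{d\alpha}{ds_r}\,\delta s_r\Big)\,\xi\wedge ds_r=0,$$
and similarly for the second sequence. Call a vertex {\it exceptional} if its
form $ds_r$ or $d\bar s_r$ is proportional to $\xi$. At any other vertex,
$\delta$ obeys the linearized law of reflection in the actual mirror. By
\eqref{eq:J}, the forms belonging to the $i$th pair are
$\lambda\,ds+\mu\,d\psi^i$ with $\mu\neq0$. In view of \eqref{eq:indep}, at most
one vertex is exceptional.

If there is none, $\delta$ is an actual variation of the three pairs of paths,
induced by a vector tangent to $N$. Since $dF(\delta)=0$, it is tangent to
$\Sigma$.

Suppose there is one, say in the first pair. Then $\xi\wedge ds\neq0$, so (iii)
shows that $\delta a$ is tangent to $\Gamma$. Vectors tangent to $\Sigma$ satisfy
\eqref{eq:symbol}, and by subtracting one we may assume that $\delta$ fixes the
second and third pairs. Then $\delta a=\delta\bar a=0$. One path of the first
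pair has no exceptional vertex, and its last line turns about its end point. By
subtracting a multiple of $\partial/\partial\psi^1$ we fix this path as well.

The first line of the remaining path is now fixed, by its relation through $Q$.
So is everything up to the line arriving at the exceptional vertex. That vertex
moves along both this line and the mirror, so it is fixed. Beyond it we have an
actual variation with $J=0$ at both ends, which vanishes by \eqref{eq:J}. Finally
$\delta\alpha=0$ at the vertex, because both adjacent lines are fixed. Hence
$\delta=0$.

By Lemma \ref{lem:morrey}, $\Sigma$ is analytic near $o$. Each vertex, and also
$a$, is then an analytic map $\Sigma\to\R^2$ of constant rank one, so its image
contains an analytic arc. The hypothesis on $\Gamma_1$ and $\bar\Gamma_1$ forces
$j=k=1$, and so $n,m>0$. It also forces the isometric case of Step 2, since
otherwise $a$ runs over $\Gamma_1$. Thus $Q=P=g$ and $\bar x_1=g(x_1)$.
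\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uc}]
Allow any $Q$ as above, and take a counterexample with $n+m$ least. So
$C\subset U\cap\partial Y$ is a continuum, and no reflection point is constant on
a subcontinuum. We may {\it localize} at any $c\in C$, replacing $U$ by a small
disc about $c$ and $C$ by a subcontinuum through $c$. In particular we keep $U$
connected. If $n+m=0$, then $Q$ is the identity on $Y\neq\emptyset$ and hence on
$U$, so $U\cap\partial Y$ is empty. Thus $n+m>0$.

Let $R_1$ and $\bar R_1$ be the reflections in $\Gamma_1$ and $\bar\Gamma_1$,
when these exist. If $\Gamma_1$ were analytic near a point of $x_1(C)$, we could
localize, delete $\Gamma_1$, and pass from $(U,C,Q)$ to $(R_1U,R_1C,QR_1^{-1})$.
This contradicts minimality. Now $x_1(C)$ is a non-degenerate arc, so by
localizing over one of its interior points we may assume that $\Gamma_1$ has no
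analytic subarc. The same applies to $\bar\Gamma_1$, which would be deleted by
replacing $Q$ with $\bar R_1Q$.

Lemma \ref{lem:rigid} now applies to every non-empty open subset of $Y$. Since
$Q$ is analytic, $Q=g$ on all of $U$, and $g$ is the same for all these subsets.
Hence $\bar x_1=g(x_1)$ on a dense subset of $Y$, and so on $C$. Thus $g$ maps
the arc $x_1(C)$ into $\bar\Gamma_1$. After localizing over an interior point of
this arc, we have $\bar R_1g=gR_1$. Deleting both first mirrors gives the smaller
counterexample $(R_1U,R_1C,g)$, a contradiction.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:data}]
As in \cite{St2} and \cite{NS2}, we differentiate the time. Let $\sigma$ be
incoming, with a regular future for both obstacles. If its line misses both,
there is nothing to prove, so suppose that it hits $K$.

Consider the rays reflected transversally from a prescribed finite sequence of
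components of an obstacle, other intersections being ignored. By \eqref{eq:J},
the end points $(x,y)\in S_0\times S_0$ are local coordinates on this family. If
the sequence is not empty, so are the directions $(\omega,\theta)$, because a
variation with $J'=0$ at the start has $JJ'>0$ after one reflection. Let $T$ be
the travelling time in the first coordinates, or the sojourn time in the second.
By \eqref{eq:var},
$$dT=\la\theta,dy\ra-\la\omega,dx\ra,\qquad\mbox{respectively}\qquad
dT=\la x,d\omega\ra-\la y,d\theta\ra .$$
In either case the coordinates and the values of $T$ and $dT$ determine the
incoming line, the outgoing line and the time spent in $M$.

Let $T$ be this function for the $K$-rays near $\sigma$. Disregarding tangencies,
every $L$-ray with $x\neq y$ (respectively $\omega\neq\theta$) belongs to one of
countably many such local families, with $C^1$ time functions $T_i$. Almost
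everywhere on each set $\{T=T_i\}$ we have $dT=dT_i$. By hypothesis, almost every
$K$-ray near $\sigma$ shares its coordinates and its time with an $L$-ray. So for
almost every such $K$-ray the $L$-ray also has the same incoming and outgoing
lines. By continuity, $\fk_t(\sigma)=\fl_t(\sigma)$ for large $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sinai}]
Place $M$ in a large flat torus, and add disjoint discs outside $M$ to obtain a
dispersing table with finite horizon. Use the usual coordinates $(r,\varphi)$ on
its collision space. For some $\beta>0$, unstable curves have slopes in
$[\beta,1/\beta]$ and stable curves have slopes in $[-1/\beta,-\beta]$. The
points of a local stable manifold have no future tangencies and all hit the same
sequence of scatterers. We use two classical results (\cite{Si}, \cite{BS}; see
\cite{CM}, Chs.~5 and 6), together with their time reversals.

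\begin{enumerate}
\item[(S1)] Almost every point of a $C^2$ unstable curve has a local stable
manifold, and its forward orbit hits every scatterer. This combines the existence
of stable manifolds, their absolute continuity, and ergodicity.
\item[(S2)] (Sinai's fundamental theorem; \cite{CM}, Sect.~5.13.) Suppose the
forward orbit of $q$ has no tangency, and let $A>0$. Then $q$ has a neighbourhood
in which, on any unstable curve $W$, at least nine tenths of the points (by
length) have a local stable manifold extending a distance $A|W|$ on both sides.
\end{enumerate}

An orbit that starts on $\partial K$ and hits an added disc must leave $M$. Until
it first does so, it is a trajectory of $\fk_t$. So the stable manifolds over
$\partial K$ given by (S1) consist of points with a regular future.

(a) A diverging arc meets each converging arc in a discrete set, so it has a
point with no future tangency. If this point escapes, we are done. Otherwise a
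few reflections carry a small subarc about it onto an unstable curve, and (S1)
applies.

(b) Let $c$ be the given point. We may assume that it is trapped in both
directions. The next collision maps a neighbourhood of $c$ in $V$
diffeomorphically onto a neighbourhood of a point $q$, whose orbit on the torus
has no tangencies. Take an unstable and a stable segment, each of small length
$\epsilon$ and centred at $q$. By (S1) and (S2), each half of the unstable
segment is crossed by a stable manifold which consists of points with a regular
future and extends a distance $A\epsilon$ on both sides. Likewise, each half of
the stable segment is crossed by an equally long unstable manifold of points with
a regular past.

If $A$ is large enough in terms of $\beta$, these four curves bound a
quadrilateral about $q$ of diameter $O(\epsilon)$. Fix a small subcontinuum
through $c$. For small $\epsilon$ its image must meet a side of the
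quadrilateral, and this gives the required point.
\end{proof}

\end{document}
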